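\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{A Brunn-Minkowski inequality for all concave means\\ in the case of a nearly Gaussian body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{coro}[lemma]{COROLLARY}
\newtheorem{conj}[lemma]{CONJECTURE}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
For a centered convex body $K$ and an origin symmetric convex body $C$ in $\R^n$, one probability measure is shown to bound from below the volumes of all concave means of $K$ and $\kappa C$. These means include Minkowski sums, intersections of dilates and $L_p$ combinations for every $p\leq 1$. The factor $\kappa$ is at most polylogarithmic in $n$. It is $1+o(1)$ if $C$ is an intersection of at most $n/\log^2 n$ ellipsoids or elliptic cylinders, and for this class the bounds are asymptotically optimal.
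\end{abstract}

\noindent{\it MSC} 52A40, 52A23, 60E15

\section{Introduction}

The Brunn-Minkowski inequality estimates the volume of one particular mean of two convex bodies, the one whose support function is the arithmetic mean of theirs (see Schneider \cite{Sch14}). Much of the subject since Firey \cite{Fir62} and Lutwak \cite{Lut93} has been concerned with other means. In this paper, we consider all concave means at the same time.

Let $n\geq 2$. For a convex body $K$ in $\R^n$, we write $V(K)$ for its volume and $h_K$ for its support function, and we call $K$ centered if its centroid is the origin. A {\it concave mean} is a concave function $M:(0,\infty)^2\to(0,\infty)$ that is homogeneous of degree one. If $K$ and $C$ contain the origin in their interiors, then we set
$$
M(K,C)=\{x\in\R^n:\,\langle x,u\rangle\leq M(h_K(u),h_C(u))\;\;\forall u\in S^{n-1}\}.
$$
This construction commutes with invertible linear maps. For $\alpha,\beta>0$, the means $\alpha s+\beta t$ and $\min\{\alpha s,\beta t\}$ give $\alpha K+\beta C$ and $\alpha K\cap\beta C$. For $p\leq 1$ and $\lambda\in(0,1)$, the mean $((1-\lambda)s^p+\lambda t^p)^{1/p}$, read as $s^{1-\lambda}t^\lambda$ if $p=0$, gives the $L_p$ combination $(1-\lambda)\cdot K+_p\lambda\cdot C$.

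The inequality for $p=0$ was conjectured by B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ12}. Saroglou \cite{Sar15} and B\"or\"oczky, Kalantzopoulos \cite{BoK} settled it under $n$ hyperplane symmetries, B\"or\"oczky, De \cite{BoD} obtained stability in that setting, and Kolesnikov, Milman \cite{KoM22} developed the local theory. In 2026, it was proved by OpenAI \cite{OAI} for origin symmetric bodies, and by Liu, Sun, Xiong \cite{LSX} for centered bodies.

\begin{theo}[OpenAI; Liu, Sun, Xiong]
\label{logBM}
For centered convex bodies $K$ and $C$ in $\R^n$ and $\lambda\in(0,1)$, we have
$V((1-\lambda)\cdot K+_0\lambda\cdot C)\geq V(K)^{1-\lambda}V(C)^\lambda$.
\end{theo}

At the other end of the scale, $p=-\infty$, stands the conjecture of Dar \cite{Dar99}. Its planar case is due to Xi, Leng \cite{XiL16}, and Liu, Lu, Sun, Yang \cite{LLSY} have just proved it in the following form.

\begin{theo}[Liu, Lu, Sun, Yang]
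\label{Dar}
For centered convex bodies $K$ and $C$ in $\R^n$, we have
$$
V(K+C)^{\frac1n}\geq V(K\cap C)^{\frac1n}+\left(\frac{V(K)V(C)}{V(K\cap C)}\right)^{\frac1n}.
$$
\end{theo}

In the plane, Xi \cite{Xi} joined the two statements by a family of inequalities for $p\leq 0$. In any dimension, the extremal pairs of both are direct sums. Suppose that
\begin{equation}
\label{directsum}
C=C_1\oplus\ldots\oplus C_m\mbox{ \ and \ }K=t_1C_1\oplus\ldots\oplus t_mC_m
\end{equation}
where $t_i>0$. As $M$ is superadditive, $M(K,C)=\bigoplus_iM(t_i,1)C_i$. Therefore the volumes of all concave means are determined by the measure $\nu=\sum_i\frac{\dim C_i}n\,\delta_{t_i}$. It is natural to ask whether an arbitrary pair has a measure that plays the same role for lower bounds, much as the two roots of the Steiner polynomial do in the planar inequality of Green, Osher \cite{GrO99}.

\begin{conj}
\label{conj}
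For centered convex bodies $K$ and $C$ in $\R^n$, there exists a probability measure $\nu$ on $(0,\infty)$ with
\begin{equation}
\label{logmean}
\int\log t\,d\nu(t)=\frac1n\log\frac{V(K)}{V(C)}
\end{equation}
such that $V(M(K,C))^{\frac1n}\geq V(C)^{\frac1n}\exp\int\log M(t,1)\,d\nu(t)$ for every concave mean $M$.
\end{conj}

The geometric mean gives Theorem~\ref{logBM}. Theorem~\ref{Dar} follows from $t+1=\min\{t,1\}+\max\{t,1\}$ and the superadditivity of $f\mapsto\exp\int\log f\,d\nu$. Each of those theorems involves a single nonlinear mean, while Conjecture~\ref{conj} asks one measure to serve all of them.

We do not prove Conjecture~\ref{conj} as it stands. We prove it after dilating one of the bodies by a factor that measures how far this body is from carrying a Gaussian distribution. Let $H$ denote differential entropy. For an origin symmetric convex body $C$, let $\kappa(C)$ be the least $\kappa>0$ for which some centered Gaussian vector $G$ satisfies
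$$
H(G)=\log V(C)\mbox{ \ and \ }\mathbb{P}(G\notin\kappa C)\leq(3n)^{-7}.
$$
The minimum exists by compactness, and it is linearly invariant. Our main result is the following.

\begin{theo}
\label{main}
Let $K$ be a centered and $C$ an origin symmetric convex body in $\R^n$, and let $\kappa=\kappa(C)$. There exists a probability measure $\nu$ on $(0,\infty)$ satisfying \eqref{logmean} such that every concave mean $M$ satisfies
$$
V(M(K,\kappa C))^{\frac1n}\geq e^{-1/n^2}\,V(C)^{\frac1n}\exp\int\log M(t,1)\,d\nu(t).
$$
\end{theo}

\begin{prop}
\label{kappa}
Let $C$ be an origin symmetric convex body in $\R^n$.
\begin{description}
\item[(i)] $\kappa(C)\leq c\,(\log n)^{3/2}$ for an absolute constant $c$.
\item[(ii)] If $C=\bigcap_{i=1}^m\{x:\langle Q_ix,x\rangle\leq1\}$ for positive semidefinite matrices $Q_i$ and $m\leq n$, then for any $d\geq1$,
$$
\kappa(C)\leq\left(1+9\sqrt{\frac{\log 3n}d}\right)d^{\frac{md}{2n}}.
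$$
In particular, $\kappa(C)\leq1+o(1)$ as $n\to\infty$, uniformly for $m\leq n/\log^2n$.
\end{description}
\end{prop}

Thus, for the bodies $C$ in (ii) with $m\leq n/\log^2n$ and for every centered $K$, Conjecture~\ref{conj} holds up to a factor $1+o(1)$ in the volume radius. The estimate is asymptotically optimal for this class. Indeed, if the $C_i$ in \eqref{directsum} are Euclidean balls, then $C$ belongs to the class, equality holds in Conjecture~\ref{conj} for all $M$ at once, and the corresponding measures $\nu$ approximate any given probability measure as $n$ grows. For comparison, the $M$-ellipsoids of V. Milman (see Pisier \cite{Pis89}) give such estimates only up to an absolute factor in the volume radius.

We state two consequences. The first involves all intersections of dilates simultaneously, and the second is an $L_p$ Brunn-Minkowski inequality for $p\leq-1$.

\begin{coro}
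\label{integrated}
For $K$, $C$ and $\kappa$ as in Theorem~\ref{main}, we have
$$
\log V(K+\kappa C)+\int_0^1\log V\big(\theta K\cap(1-\theta)\kappa C\big)\,d\theta\geq\log V(K)+\log V(C)-n-\frac2n.
$$
\end{coro}

\begin{coro}
\label{Lp}
For $K$, $C$ and $\kappa$ as in Theorem~\ref{main} with $V(K)=V(C)=1$, define $y\geq0$ by $\cosh y=e^{1/n^2}V(\frac12K+\frac\kappa2C)^{\frac1n}$. If $p\leq-1$, then
$$
e^{1/n^2}\,V\left(\mbox{$\frac12\cdot K+_p\frac12\cdot(\kappa C)$}\right)^{\frac1n}\geq(\cosh py)^{\frac1p}.
$$
\end{coro}

With $\kappa=1$ and without the error terms, Corollary~\ref{integrated} is an equality for every pair \eqref{directsum}. So is Corollary~\ref{Lp} for two summands of equal dimension with $t_1t_2=1$.

Behind Theorem~\ref{main} lies Theorem~\ref{gauss}, which has no error term and in which the Gaussian distribution itself takes the place of $C$. It also yields the following small ball inequality. We write $\gamma$ for the standard Gaussian measure, and $\lambda_1(K)$ for the first Dirichlet eigenvalue of $-\Delta$ on $K$.

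\begin{theo}
\label{smallball}
Any origin symmetric convex body $K$ in $\R^n$ satisfies
$$
\int_0^\infty r\log\frac1{\gamma(rK)}\,dr\leq\frac{\lambda_1(K)}2,
$$
and $\frac12$ cannot be replaced by a smaller constant independent of $n$.
\end{theo}

Our proofs use neither Theorem~\ref{logBM} nor Theorem~\ref{Dar}. They start from the stochastic localization of Eldan \cite{Eld13}, which writes the uniform distribution on $K$ as a martingale with Gaussian increments. The comparison of such a martingale with a Gaussian vector in the convex order appears in Eldan, Lehec \cite{ElL14}, and entropy estimates along such representations appear in Lehec \cite{Leh13} and Eldan, Mikulincer \cite{ElM20}. What we add is a way to truncate the martingale at many levels at once, so that the truncations stay in $K$ and their sum has the expected entropy.

Section~\ref{secgauss} states the Gaussian theorem. Sections~\ref{seccascade} and \ref{sectruncate} contain the martingale construction, and Section~\ref{secgaussproof} completes the proof of that theorem. Section~\ref{secfinite} reduces a concave mean to polynomially many Minkowski sums, and Theorem~\ref{main} is proved in Section~\ref{secmain}. The remaining statements are verified in Sections~\ref{seckappa} and \ref{secconseq}.

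\section{The Gaussian case}
\label{secgauss}

From now on, $G$ is a standard Gaussian vector in $\R^n$ unless stated otherwise. We write $Z\preceq X$ if $\E\varphi(Z)\leq\E\varphi(X)$ for every convex $\varphi$. For instance, any conditional expectation $Z$ of $X$ satisfies $Z\preceq X$. If $Z\preceq X$ and $X\in K$ almost surely for a convex body $K$, then $Z\in K$ almost surely.

For $X$ with density $f$, let $J(X)=4\int|\nabla\sqrt f|^2$ be its Fisher information. We use three standard facts about entropy.
\begin{description}
\item[(E1)] $H(Z)\leq\E\,U(Z)+\log\int e^{-U}$ for $U:\R^n\to[0,\infty]$. Among vectors with given covariance, the Gaussian one has the largest entropy.
\item[(E2)] Entropy is upper semicontinuous with respect to the quadratic Wasserstein distance $W_2$.
\item[(E3)] $H(X+\varepsilon G)\leq H(X)+\frac12\varepsilon^2J(X)$ if $G$ is independent of $X$ (see Stam \cite{Sta59}).
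\end{description}

\begin{theo}
\label{gauss}
Let $X$ be a random vector in $\R^n$ with mean zero and a compactly supported log-concave density. There exists a probability measure $\nu$ on $(0,\infty)$ with the following properties.
\begin{description}
\item[(i)] $H(X)=n\int\log(\sqrt{2\pi e}\,t)\,d\nu(t)$ and $n\int t^{-2}\,d\nu(t)\leq J(X)$.
\item[(ii)] Let $m\geq1$, $\mu_0\geq0$ and $\mu_j,r_j>0$ for $j=1,\ldots,m$, and let
\begin{equation}
\label{psi}
\psi(t)=\mu_0+\sum_{j=1}^m\mu_j\min\{t,r_j\}.
\end{equation}
Then there exist jointly distributed $Z_0,\ldots,Z_m$ such that $Z_0\preceq G$,
$$
Z_j\preceq X,\qquad Z_j\preceq r_jG,\qquad\E|Z_j|^2\leq n\int\min\{t,r_j\}^2\,d\nu(t)
$$
for $j=1,\ldots,m$, and
$$
H\left(\sum_{j=0}^m\mu_jZ_j\right)\geq n\int\log\big(\sqrt{2\pi e}\,\psi(t)\big)\,d\nu(t).
$$
\end{description}
\end{theo}

The essential point is that $\nu$ does not depend on $\psi$.

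\section{Cascades}
\label{seccascade}

For $q\in(0,1)$ and an integer $N\geq1$, we consider the weights
$$
w_k=(1-q)q^k\mbox{ \ for $0\leq k<N$},\qquad w_N=q^N.
$$
They satisfy $\sum_{l\geq k}w_l=q^k$. Let $g_1,\ldots,g_{N+1}$ be standard Gaussian vectors and $b_1,\ldots,b_N$ auxiliary random elements, all independent. A {\it cascade} is a bounded martingale $A_0,\ldots,A_N$ of positive definite matrices, where $A_k$ is a function of $g_1,b_1,\ldots,g_k,b_k$ and the filtration is the one generated by these variables. Its {\it sum} is
$$
X'=\sum_{k=0}^N\sqrt{w_k}\,A_k^{1/2}g_{k+1},
$$
and its {\it spectrum} is the probability measure $\nu'$ given by $n\int\varphi\,d\nu'=\E\,\tr\varphi(A_N^{1/2})$. Here and below, functions act on symmetric matrices through their eigenvalues.

We need the following result of Eldan \cite{Eld13}, Section~2 (see also \cite{ElL14}).

\begin{theo}[Eldan]
\label{eldan}
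Let $f$ be a compactly supported log-concave probability density on $\R^n$, and let $(W_t)$ be a standard Brownian motion. There exist probability densities $(f_t)_{t\geq0}$, adapted to the filtration of $W$, such that $f_0=f$, each $f_t(x)$ is a martingale, and
$$
df_t(x)=f_t(x)\,\langle x-a_t,\Sigma_t^{-1/2}dW_t\rangle.
$$
Here $a_t$ is the mean and $\Sigma_t$ is the positive definite covariance matrix of $f_t$.
\end{theo}

\begin{lemma}
\label{approx}
Let $X$ be as in Theorem~\ref{gauss}, and let $\eta>0$. There exists a cascade whose sum $X'$ and spectrum $\nu'$ satisfy
$$
W_2(X,X')\leq\eta,\qquad n\int t^2\,d\nu'=\E|X|^2,\qquad n\int\log(\sqrt{2\pi e}\,t)\,d\nu'\geq H(X).
$$
\end{lemma}
\proof We apply Theorem~\ref{eldan} to the density $f$ of $X$. It\^o's formula gives $da_t=\Sigma_t^{1/2}dW_t$, and shows that $\Sigma_t$ has drift $-\Sigma_t\,dt$. Since $\Sigma_t$ is bounded, $\widetilde A_t=e^t\Sigma_t$ is a continuous martingale, bounded on finite intervals, and
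$$
a_\tau=\int_0^\tau e^{-t/2}\widetilde A_t^{1/2}\,dW_t\mbox{ \ for $\tau>0$}.
$$

The drift of $\int f_t\log f_t$ is $\frac12\int|\Sigma_t^{-1/2}(x-a_t)|^2f_t(x)\,dx=\frac n2$. As $\int f_t\log f_t$ is bounded from below, the local martingale $\int f_t\log f_t-\frac{nt}2$ is a supermartingale on $[0,\tau]$. Hence $\E H(f_\tau)\geq H(X)-\frac{n\tau}2$, and (E1) implies
\begin{equation}
\label{logdet}
\mbox{$\frac12$}\,\E\log\det(2\pi e\widetilde A_\tau)\geq H(X).
\end{equation}

Let $t_k=k\tau/N$, $q=e^{-\tau/N}$ and $A_k=\widetilde A_{t_k}$. For $k<N$, we define $g_{k+1}$ by $\sqrt{w_k}\,g_{k+1}=\int_{t_k}^{t_{k+1}}e^{-t/2}dW_t$. We let $b_{k+1}$ be the Gaussian process $(W_t-W_{t_k})_{t\in[t_k,t_{k+1}]}$ minus its conditional expectation given $g_{k+1}$. With an independent $g_{N+1}$, this is a cascade. The last two claims follow from $\E\widetilde A_\tau=\Sigma_0$ and \eqref{logdet}.

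As $N\to\infty$, the terms of $X'$ with $k<N$ add up to a vector tending to $a_\tau$ in $L^2$. The term with $k=N$ has second moment $e^{-\tau}\E|X|^2$. Finally, $\E f_\tau=f$ yields $W_2(X,a_\tau)^2\leq\E\,\tr\Sigma_\tau=e^{-\tau}\E|X|^2$. It remains to choose first $\tau$ and then $N$ large.
\proofbox

The next lemma bounds the entropy of a sum of this shape from below. The only thing it asks of each step is an inequality between two determinants.

\begin{lemma}
\label{entropy}
Let $\G_0\subset\ldots\subset\G_{N+1}$ be a filtration, and let $\xi_k$ be a $\G_k$-measurable standard Gaussian vector independent of $\G_{k-1}$. Let $\Gamma_k$ be bounded $\G_k$-measurable matrices with $|\det\Gamma_k|$ bounded away from zero. We set
$$
R_k=q^{-k/2}\sum_{l=k}^N\sqrt{w_l}\,\Gamma_l\xi_{l+1},\qquad S_k=\E[R_kR_k^\top|\G_k],\qquad Z=R_0.
$$
If $\theta\in(0,1]$ and $|\det\Gamma_k|^{2/n}\geq\theta(\det S_k)^{1/n}$ for $k<N$, then
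$$
H(Z)\geq\frac n2\log(2\pi e)+\E\log|\det\Gamma_N|+\frac{nN}2\log\frac q{1-(1-q)\theta}.
$$
\end{lemma}
\proof Given $\G_N$, the vector $Z$ is Gaussian with covariance $q^N\Gamma_N\Gamma_N^\top$. Thus
\begin{equation}
\label{last}
H(Z|\G_N)=\frac n2\log(2\pi e\,q^N)+\E\log|\det\Gamma_N|,
\end{equation}
and all conditional entropies of $Z$ below are finite.

Let $k<N$. Given $\G_k$, knowing $Z$ is the same as knowing $R_k$, and $\E[R_k\xi_{k+1}^\top|\G_k]=\sqrt{1-q}\,\Gamma_k$. Therefore the error of the best linear estimate of $\xi_{k+1}$ from $R_k$ has covariance $I-(1-q)\Gamma_k^\top S_k^{-1}\Gamma_k$. By Minkowski's determinant inequality, the $n$th root of its determinant is at most $1-(1-q)\theta$. The symmetry of mutual information and (E1) now give
\begin{align*}
H(Z|\G_k)-H(Z|\G_{k+1})&\geq H(\xi_{k+1}|\G_k)-H(\xi_{k+1}|Z,\G_k)\\
&\geq-\frac n2\log\big(1-(1-q)\theta\big).
\end{align*}
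We add these inequalities to \eqref{last}, and use $H(Z)\geq H(Z|\G_0)$.
\proofbox

\section{Truncating a cascade at many levels}
\label{sectruncate}

Replacing $A_k$ by $\min\{A_k,r^2\}$ would give a sum dominated by $rG$, but there is no reason for that sum to stay in $K$. We therefore build each truncation as a conditional expectation of a separate copy of the cascade. The copies are coupled to a common noise, step by step, so as to maximize a determinant.

\begin{prop}
\label{truncate}
Let a cascade have sum $X'$ and spectrum $\nu'$. Let $\psi$ be as in \eqref{psi} with $\mu_0>0$, and let $\eta>0$. Then there exist $Z_0,\ldots,Z_m$ such that $Z_0\preceq G$,
$$
Z_j\preceq X',\qquad Z_j\preceq r_jG,\qquad\E|Z_j|^2\leq n\int\min\{t,r_j\}^2\,d\nu'
$$
for $j=1,\ldots,m$, and
$$
H\left(\sum_{j=0}^m\mu_jZ_j\right)\geq n\int\log(\sqrt{2\pi e}\,\psi)\,d\nu'-\eta.
$$
\end{prop}
\proof We fix $\theta\in(0,1)$, to be chosen close to $1$ at the end.\\

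\noindent{\bf Step 1} {\it The construction.}

For $j=0,\ldots,m$ and all $k$, let $\xi_k$ and $\zeta_k^j$ be standard Gaussian vectors and let $b_k^j$ be a copy of $b_k$, all independent. Let $\G_k$ be generated by $\xi_1,\ldots,\xi_k$, and let $\HH_k\supset\G_k$ be generated by all of these variables with lower index at most $k$.

We shall choose $\HH_k$-measurable matrices $U_k^j$ of operator norm at most $1$, and set
$$
g_{k+1}^j=U_k^j\xi_{k+1}+\big(I-U_k^j(U_k^j)^\top\big)^{1/2}\zeta_{k+1}^j.
$$
Whatever the choice, $(g_{k+1}^j,b_{k+1}^j)$ is independent of $\HH_k$ and has the law of $(g_{k+1},b_{k+1})$.

For $j\geq1$, we regard $A_k$ and
$$
\E\big[\min\{A_N,r_j^2\}\,\big|\,g_1,b_1,\ldots,g_k,b_k\big]
$$
as functions of $g_1,b_1,\ldots,g_k,b_k$. Their values at $g_1^j,b_1^j,\ldots,g_k^j,b_k^j$ are denoted by $A_k^j$ and $T_k^j$, respectively. For $j=0$, we set $A_k^0=T_k^0=I$ and $r_0=1$. Then $(A_k^j)_k$ and $(T_k^j)_k$ are $(\HH_k)$-martingales, and $T_k^j\leq r_j^2I$. Moreover,
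$$
X^j=\sum_{k=0}^N\sqrt{w_k}\,(A_k^j)^{1/2}g_{k+1}^j
$$
has the law of $X'$ for $j\geq1$, and the law of $G$ for $j=0$.

Suppose that the choices have been made before step $k$, so that $A_k^j$ and $T_k^j$ are defined. We call $\HH_k$-measurable matrices $U^0,\ldots,U^m$ of norm at most $1$ {\it admissible at step $k$} if the matrices $\Gamma^j=\E[(A_k^j)^{1/2}U^j|\G_k]$ satisfy
\begin{equation}
\label{admissible}
\Gamma^j(\Gamma^j)^\top\leq\E[T_k^j|\G_k]\mbox{ \ for $j=0,\ldots,m$}.
\end{equation}
Let $\Delta_k$ be the essential supremum of $|\det\sum_j\mu_j\Gamma^j|$ over all admissible choices. It is bounded, and the choice $U^0=I$, $U^1=\ldots=U^m=0$ shows that $\Delta_k\geq\mu_0^n$.

An essential supremum is the supremum of a countable subfamily, and admissible choices can be glued along countable $\G_k$-measurable partitions. Hence we can choose admissible $U_k^0,\ldots,U_k^m$ whose matrices $\Gamma_k^j$ satisfy
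\begin{equation}
\label{nearmax}
|\det\Gamma_k|\geq\theta^{n/2}\Delta_k\mbox{ \ where \ }\Gamma_k=\sum_{j=0}^m\mu_j\Gamma_k^j.
\end{equation}
Having done so for $k=0,\ldots,N$, we set
$$
Z_j=\sum_{k=0}^N\sqrt{w_k}\,\Gamma_k^j\xi_{k+1},\qquad Z=\sum_{j=0}^m\mu_jZ_j.
$$

\noindent{\bf Step 2} {\it The bounds on $Z_j$.}

The vectors $\xi_{k+1},\ldots,\xi_{N+1}$ are independent of $\HH_k$. The vector $\zeta_{k+1}^j$ is independent of $\HH_k$ and $\G_{N+1}$ together. Consequently,
\begin{equation}
\label{condexp}
\E\big[(A_k^j)^{1/2}g_{k+1}^j\,\big|\,\G_{N+1}\big]=\Gamma_k^j\xi_{k+1}.
\end{equation}
Thus $Z_j=\E[X^j|\G_{N+1}]\preceq X^j$.

By \eqref{admissible}, we have $\Gamma_k^j(\Gamma_k^j)^\top\leq r_j^2I$. For new independent standard Gaussian vectors $\xi'_k$, the sum
$$
Z_j+\sum_{k=0}^N\sqrt{w_k}\,\big(r_j^2I-\Gamma_k^j(\Gamma_k^j)^\top\big)^{1/2}\xi'_{k+1}
$$
has the law of $r_jG$, and its conditional expectation given $\G_{N+1}$ is $Z_j$. Hence $Z_j\preceq r_jG$. In addition, \eqref{admissible} gives $\E|Z_j|^2\leq\E\,\tr T_N^j$, which is the required bound for $j\geq1$.\\

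\noindent{\bf Step 3} {\it The matrices $S_k$ of Lemma~\ref{entropy} satisfy $(\det S_k)^{1/2}\leq\Delta_k$.}

We fix $k<N$, and produce an admissible choice at step $k$ from the later steps. Let
$$
Y^j=q^{-k/2}\sum_{l=k}^N\sqrt{w_l}\,(A_l^j)^{1/2}g_{l+1}^j,\qquad R^j=\E[Y^j|\G_{N+1}].
$$
According to \eqref{condexp}, we have $R_k=\sum_j\mu_jR^j$. The martingale property of $A^j$ and $T^j$, together with \eqref{admissible} at the steps $l\geq k$, yields
\begin{equation}
\label{future}
\E[Y^j(Y^j)^\top|\HH_k]=A_k^j,\qquad\E[R^j(R^j)^\top|\G_k]\leq\E[T_k^j|\G_k].
\end{equation}

The vector $F=S_k^{-1/2}R_k$ is a function of $\xi_1,\ldots,\xi_{N+1}$. Its conditional law given $\HH_k$ is therefore the same as given $\G_k$, and $\E[FF^\top|\HH_k]=I$. By \eqref{future} and the Cauchy-Schwarz inequality, the matrix
$$
U^j=(A_k^j)^{-1/2}\,\E[Y^jF^\top|\HH_k]
$$
has norm at most $1$. The corresponding $\Gamma^j$ is
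$$
\Gamma^j=\E[Y^jF^\top|\G_k]=\E[R^jF^\top|\G_k].
$$
The Cauchy-Schwarz inequality also gives $\Gamma^j(\Gamma^j)^\top\leq\E[R^j(R^j)^\top|\G_k]$, so \eqref{future} shows that $U^0,\ldots,U^m$ is admissible. Since
$$
\sum_j\mu_j\Gamma^j=\E[R_kF^\top|\G_k]=S_k^{1/2},
$$
we conclude that $(\det S_k)^{1/2}\leq\Delta_k$.

Combining this with \eqref{nearmax} and Lemma~\ref{entropy}, we obtain
\begin{equation}
\label{reduced}
H(Z)\geq\frac n2\log(2\pi e)+\E\log\Delta_N+\frac n2\log\theta+\frac{nN}2\log\frac q{1-(1-q)\theta}.
\end{equation}
The last two terms tend to zero as $\theta\to1$.\\

\noindent{\bf Step 4} {\it $\E\log\Delta_N\geq n\int\log\psi\,d\nu'$.}

The matrix $T_N^j$ commutes with $A_N^j$ and satisfies $T_N^j\leq A_N^j$. Hence $U^j=(A_N^j)^{-1/2}(T_N^j)^{1/2}$ has norm at most $1$. This choice is admissible at step $N$, because $(\E[P|\G_N])^2\leq\E[P^2|\G_N]$ for any symmetric random matrix $P$. Setting $P_j=\mu_j(T_N^j)^{1/2}$ and $P=\sum_jP_j$, we deduce from the concavity of $\log\det$ that
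\begin{equation}
\label{jensen}
\E\log\Delta_N\geq\E\log\det\E[P|\G_N]\geq\E\log\det P.
\end{equation}

We know nothing about the joint law of the $P_j$, but the worst case is when they are ordered alike. Let $\psi_0=\mu_0$ and $\psi_j(t)=\mu_j\min\{t,r_j\}$. The expected distribution of the eigenvalues of $P_j$ is the image of $\nu'$ under $\psi_j$. The eigenvalues of $P$ lie in the range $[\mu_0,\psi_{\max}]$ of $\psi$ on $[0,\infty)$.

Let $c=\psi(s)$ be any point of this range. The trace of the positive part is subadditive on symmetric matrices, and every $\psi_j$ is nondecreasing. Therefore
\begin{align*}
\E\,\tr(P-cI)_+&\leq\sum_j\E\,\tr(P_j-\psi_j(s)I)_+=n\sum_j\int(\psi_j-\psi_j(s))_+\,d\nu'\\
&=n\int(\psi-c)_+\,d\nu'.
\end{align*}
In addition, $\E\,\tr P=n\int\psi\,d\nu'$. On the range of $\psi$, we have
$$
\log x=\log\mu_0+\frac{x-\mu_0}{\mu_0}-\int_{\mu_0}^{\psi_{\max}}\frac{(x-c)_+}{c^2}\,dc.
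$$
It follows that $\E\log\det P\geq n\int\log\psi\,d\nu'$. In view of \eqref{jensen} and \eqref{reduced}, the proposition holds for $\theta$ close enough to $1$.
\proofbox

\section{Proof of Theorem~\ref{gauss}}
\label{secgaussproof}

By Lemma~\ref{approx}, there are cascades with sums $X_l\to X$ in $W_2$ and spectra $\nu_l$ of fixed second moment. Passing to a subsequence, we may assume that $\nu_l$ converges weakly to a probability measure $\nu$ on $[0,\infty)$. For $\varepsilon>0$, let
$$
\varphi_\varepsilon(t)=\frac n2\log\big(2\pi e(t^2+\varepsilon^2)\big).
$$
Then $\int\varphi_\varepsilon\,d\nu_l\to\int\varphi_\varepsilon\,d\nu$. Lemma~\ref{approx} gives $\int\varphi_\varepsilon\,d\nu\geq H(X)$. Letting $\varepsilon\to0$, we deduce that $\nu(\{0\})=0$ and
\begin{equation}
\label{half}
n\int\log(\sqrt{2\pi e}\,t)\,d\nu\geq H(X).
\end{equation}

Next we add to $X_l$ an independent $\varepsilon G$, written as $\varepsilon\sum_k\sqrt{w_k}\,\zeta_{k+1}$ with independent standard Gaussian vectors $\zeta_k$. The result is $\sum_k\sqrt{w_k}\,\Gamma_k\xi_{k+1}$ where
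$$
\Gamma_k=(A_k+\varepsilon^2I)^{1/2},\qquad\xi_{k+1}=\Gamma_k^{-1}\big(A_k^{1/2}g_{k+1}+\varepsilon\zeta_{k+1}\big).
$$
For the filtration generated by the $g_k$, $b_k$ and $\zeta_k$, we have $S_k=\Gamma_k^2$. Lemma~\ref{entropy} with $\theta=1$ gives $H(X_l+\varepsilon G)\geq\int\varphi_\varepsilon\,d\nu_l$, and then (E2) gives
\begin{equation}
\label{smoothed}
H(X+\varepsilon G)\geq\int\varphi_\varepsilon\,d\nu.
\end{equation}
Letting $\varepsilon\to0$ and using (E2) again, we see that equality holds in \eqref{half}. Now \eqref{smoothed} and (E3) imply
$$
n\int\log\left(1+\frac{\varepsilon^2}{t^2}\right)d\nu\leq\varepsilon^2J(X),
$$
and Fatou's lemma completes the proof of (i).

For (ii), first let $\mu_0>0$. We apply Proposition~\ref{truncate} to the $l$th cascade with $\eta=1/l$. The resulting tuples $(Z_0,\ldots,Z_m)$ have bounded fourth moments because $Z_j\preceq r_jG$. Hence a subsequence converges in $W_2$. The relations $\preceq$ pass to the limit, as it suffices to test them on Lipschitz convex functions. The functions $\log\psi$ and $\min\{t,r_j\}^2$ are bounded and continuous on $[0,\infty)$, so (E2) yields (ii).

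The case $\mu_0=0$ follows by letting $\mu_0\to0$ and repeating the compactness argument.
\proofbox

\section{Reduction to finitely many Minkowski sums}
\label{secfinite}

For a concave mean $M$ and $r>0$, let
$$
\alpha(r)=\sup_{t>0}\frac{M(t,1)}{t+r}.
$$
Then $\alpha(r)$ is nonincreasing and $r\alpha(r)$ is nondecreasing. By concavity, $M(s,t)=\inf_{r>0}\alpha(r)(s+rt)$, and hence
\begin{equation}
\label{intersection}
M(K,L)=\bigcap_{r>0}\alpha(r)(K+rL).
\end{equation}
The ratio $h_K/h_L$ may range over an arbitrarily long interval. Still, only $n$ scales matter in \eqref{intersection}.

\begin{lemma}
\label{finite}
Let $K$ and $L$ be centered convex bodies in $\R^n$, and let $\varepsilon\in(0,1)$. There exists a set $\mathcal R\subset(0,\infty)$ with
$$
|\mathcal R|\leq2n\left(1+\frac{\log(2n/\varepsilon)}{\log(1+\varepsilon)}\right)
$$
such that every concave mean $M$ satisfies
$$
\bigcap_{r\in\mathcal R}\alpha(r)(K+rL)\subset(1+\varepsilon)M(K,L).
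$$
\end{lemma}
\proof Any centered convex body lies between $E$ and $nE$ for an origin symmetric ellipsoid $E$ (see Kannan, Lov\'asz, Simonovits \cite{KLS95}). After a linear map, we may assume that
$$
B^n\subset L\subset nB^n,\qquad E\subset K\subset nE,
$$
where $B^n$ is the unit ball and $E$ has semiaxes $a_1,\ldots,a_n$. Let $\Lambda=2n/\varepsilon$. In each interval $[a_i/\Lambda,a_i\Lambda]$, we take a shortest geometric progression of ratio at most $1+\varepsilon$ that joins the endpoints. The union $\mathcal R$ of these progressions has the stated size.

Let $z\in\alpha(r')(K+r'L)$ for all $r'\in\mathcal R$, and let $r>0$. By \eqref{intersection}, we have to show that
\begin{equation}
\label{goal}
z\in(1+\varepsilon)\alpha(r)(K+rL).
\end{equation}
If $r$ lies in one of the intervals, then \eqref{goal} follows by using an $r'\in\mathcal R\cap[r,(1+\varepsilon)r]$.

Next let $r$ lie in a bounded gap $(r_1,r_2)$ between the intervals, so $r_1,r_2\in\mathcal R$. Let $P$ be the orthogonal projection onto the span of the axes with $a_i\geq\Lambda r_2$. Then $Q=I-P$ projects onto the span of the axes with $a_i\leq r_1/\Lambda$, and
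$$
\pm r_2PL\subset\mbox{$\frac\varepsilon2$}\,K,\qquad\pm QK\subset\mbox{$\frac\varepsilon2$}\,r_1L.
$$
For $i=1,2$, we write $z=\alpha(r_i)(x_i+r_iy_i)$ with $x_i\in K$ and $y_i\in L$. It follows that
\begin{align*}
Pz&=\alpha(r_2)(x_2-Qx_2+r_2Py_2)\in\alpha(r_2)\left((1+\mbox{$\frac\varepsilon2$})K+\mbox{$\frac\varepsilon2$}\,r_1L\right),\\
Qz&=\alpha(r_1)(Qx_1+r_1y_1-r_1Py_1)\in\alpha(r_1)r_1\left((1+\mbox{$\frac\varepsilon2$})L+\mbox{$\frac\varepsilon{2r_2}$}\,K\right).
\end{align*}
Since $\alpha(r_2)\leq\alpha(r)$ and $\alpha(r_1)r_1\leq\alpha(r)r$, adding the two relations gives \eqref{goal}.

In the two extreme gaps, the same argument applies with $P=I$ if $r<\min\mathcal R$, and with $Q=I$ if $r>\max\mathcal R$.
\proofbox

\section{Proof of Theorem~\ref{main}}
\label{secmain}

Let $L=\kappa C$ and $\delta=(3n)^{-7}$. After a linear map, the Gaussian vector in the definition of $\kappa(C)$ is standard. Thus
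$$
V(C)=(2\pi e)^{n/2}\mbox{ \ and \ }\gamma(L)\geq1-\delta.
$$
Let $\nu$ be the measure that Theorem~\ref{gauss} assigns to the uniform distribution on $K$. Part (i) of that theorem is \eqref{logmean}.

We write $\|\cdot\|_D$ for the gauge function of a convex body $D$. Borell's lemma \cite{Bor74} gives $\mathbb P(\|G\|_L>s)\leq(2\delta)^{(s+1)/2}$ for $s\geq1$, and hence
\begin{equation}
\label{tail}
\E(\|G\|_L-1)_+\leq6\delta.
\end{equation}

Now let $M$ be any concave mean. We apply Lemma~\ref{finite} with $\varepsilon=1/(3n^2)$, for which $|\mathcal R|+1\leq14n^4$. The concave mean $M'(s,t)=\min_{r\in\mathcal R}\alpha(r)(s+rt)$ satisfies $M'\geq M$ and
\begin{equation}
\label{Mprime}
\log V(M'(K,L))\leq\log V(M(K,L))+\frac1{3n}.
\end{equation}
For large $R$, the function $\psi(t)=M'(\min\{t,R\},1)$ has the form \eqref{psi} with $\mu_0>0$ and $m+1\leq14n^4$. The convex body
$$
D=\mu_0L+\sum_{j=1}^m\mu_j(K\cap r_jL)
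$$
lies in $M'(K,L)$, because $h_D\leq h_L\,\psi(h_K/h_L)\leq M'(h_K,h_L)$.

Let $Z_0,\ldots,Z_m$ be given by Theorem~\ref{gauss} (ii). We set $Z=\sum_j\mu_jZ_j$, $r_0=1$ and
$$
\varrho=1+\sum_{j=0}^m\left(\frac{\|Z_j\|_L}{r_j}-1\right)_+.
$$
For $j\geq1$, we have $Z_j\in K$ almost surely, and so $Z_j\in\varrho(K\cap r_jL)$. Also $Z_0\in\varrho L$, and therefore $Z\in\varrho D$. The relations $Z_j\preceq r_jG$ and \eqref{tail} imply $\E\varrho\leq1+84n^4\delta$.

We apply (E1) with $U(z)=4n^2(\|z\|_D-1)_+$. On the one hand,
$$
\E\,U(Z)\leq336n^6\delta\leq\frac1{3n}.
$$
On the other hand,
$$
\int e^{-U}=V(D)\int_0^\infty\left(1+\frac s{4n^2}\right)^ne^{-s}\,ds\leq\frac{V(D)}{1-\frac1{4n}}\leq e^{\frac1{3n}}\,V(D).
$$
Together with \eqref{Mprime}, these estimates yield
$$
n\int\log(\sqrt{2\pi e}\,\psi)\,d\nu\leq H(Z)\leq\log V(M(K,L))+\frac1n.
$$
As $R\to\infty$, the function $\psi(t)$ increases to $M'(t,1)\geq M(t,1)$. Since $V(C)=(2\pi e)^{n/2}$, the theorem follows.
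\proofbox

\section{Proof of Proposition~\ref{kappa}}
\label{seckappa}

Let $s=4\sqrt{\log3n}$. By Gaussian concentration, a $1$-Lipschitz function of $G$ exceeds its mean by more than $s$ with probability at most $(3n)^{-8}$.

For (i), the theorem of Figiel, Tomczak-Jaegermann and Pisier (see \cite{Pis89}) provides a linear image of $C$ with
$$
\E\|G\|_C\cdot\E\,h_C(G)\leq c_1n\log n.
$$
Here $c_1,c_2,\ldots$ are positive absolute constants. We scale so that $V(C)=(2\pi e)^{n/2}$. Urysohn's inequality gives $\E\,h_C(G)\geq c_2n$, and hence $\E\|G\|_C\leq c_3\log n$. The Lipschitz constant of $\|\cdot\|_C$ is at most $\sqrt{\pi/2}\;\E\|G\|_C$. Therefore $\kappa(C)\leq c_3(1+s\sqrt{\pi/2})\log n$.

For (ii), we maximize $\log\det\Sigma$ over the positive definite matrices with $\tr(Q_i\Sigma)\leq1$ for all $i$. After a linear map, the maximum is attained at $\Sigma=I$. The optimality conditions give $I=\sum_i\beta_iQ_i$ with $\beta_i\geq0$ and $\sum_i\beta_i=n$. Consequently $C\subset\sqrt n\,B^n$, and $V(C)\leq(2\pi e)^{n/2}$.

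Since $\tr Q_i\leq1$, each $Q_i$ has fewer than $d$ eigenvalues larger than $1/d$. Let $P$ be the orthogonal projection onto the span of all the corresponding eigenvectors. Its rank is at most $md$, so $G'=(I-P)G+d^{-1/2}PG$ satisfies
$$
H(G')\geq\log V(C)-\frac{md}2\log d.
$$
The functions $|Q_i^{1/2}(I-P)x|$ and $|Q_i^{1/2}Px|$ have Gaussian means at most $1$, and Lipschitz constants at most $d^{-1/2}$ and $1$, respectively. With probability at least $1-2m(3n)^{-8}\geq1-(3n)^{-7}$, we thus have
$$
\|G'\|_C=\max_i|Q_i^{1/2}G'|\leq1+\frac{2s+1}{\sqrt d}\leq1+9\sqrt{\frac{\log3n}d}.
$$
Multiplying $G'$ by a factor at most $d^{md/(2n)}$ makes its entropy equal to $\log V(C)$, which proves the estimate. For the last statement, we take $d=(\log n)^{3/2}$.
\proofbox

\section{Proofs of the consequences}
\label{secconseq}

\noindent{\bf Proof of Corollary~\ref{integrated} }
Splitting the integral at $\theta=1/(1+t)$ gives
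$$
\log(t+1)+\int_0^1\log\min\{\theta t,1-\theta\}\,d\theta=\log t-1.
$$
We apply Theorem~\ref{main} to the sum and to each of the intersections. The measure $\nu$ is the same for all of them, so the identity and \eqref{logmean} yield the claim.
\proofbox

\noindent{\bf Proof of Corollary~\ref{Lp} }
We substitute $t=e^{2v}$, and hence $\int v\,d\nu=0$ by \eqref{logmean}. We have
$$
\frac{t+1}2=e^v\cosh v,\qquad\left(\frac{t^p+1}2\right)^{\frac1p}=e^v(\cosh pv)^{\frac1p}.
$$
Theorem~\ref{main} for the arithmetic mean shows that $y$ is well defined and that $\int\log\cosh v\,d\nu\leq\log\cosh y$.

As a function of $\log\cosh v$, the quantity $\frac1p\log\cosh pv$ has derivative $-\tanh(|p|v)/\tanh v$ for $v>0$. This derivative is negative, and it is nondecreasing because $|p|\geq1$. By Jensen's inequality,
$$
\int\frac1p\log\cosh pv\,d\nu\geq\frac1p\log\cosh py.
$$
It remains to apply Theorem~\ref{main} to the $L_p$ mean.
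\proofbox

\noindent{\bf Proof of Theorem~\ref{smallball} }
Let $u$ be the first Dirichlet eigenfunction of $K$ with $\int u^2=1$, and let $X$ have density $u^2$. This density is even, it is log-concave by Brascamp, Lieb \cite{BrL76}, and $J(X)=4\lambda_1(K)$. Let $\nu$ be given by Theorem~\ref{gauss}, and let
$$
\phi(x)=-\log x+\frac{x^2-1}2\mbox{ \ for $0<x\leq1$},\qquad\phi(x)=0\mbox{ \ for $x>1$}.
$$

For $r>0$, we use Theorem~\ref{gauss} (ii) with $\psi(t)=\min\{t,1/r\}$. The vector $rZ_1$ lies in $rK$. Therefore (E1), with $U(x)=|x|^2/2$ on $rK$ and $U=\infty$ elsewhere, gives
$$
\log\gamma(rK)\geq H(rZ_1)-\frac12\,\E|rZ_1|^2-\frac n2\log(2\pi)\geq-n\int\phi(rt)\,d\nu(t).
$$
Since $\int_0^1x\phi(x)\,dx=\frac18$, Theorem~\ref{gauss} (i) implies
$$
\int_0^\infty r\log\frac1{\gamma(rK)}\,dr\leq\frac n8\int t^{-2}\,d\nu(t)\leq\frac{J(X)}8=\frac{\lambda_1(K)}2.
$$

Finally, let $K=\sqrt n\,B^n$. The Chernoff bound $\gamma(rK)\leq e^{-n\phi(r)}$ shows that the left-hand side is at least $n/8$. The first zero of the Bessel function of order $\frac n2-1$ is $(1+o(1))\frac n2$, so $\lambda_1(K)=(1+o(1))\frac n4$. Hence the constant $\frac12$ is optimal.
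\proofbox

\end{document}
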